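\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{prop}{section}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\dt}{\frac{\partial}{\partial t}}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\N}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\NN}{\mathcal N}
\newcommand{\YY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}

\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

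\title[Generalized Ricci flow, T-duality, and noncollapsing]{Generalized Ricci flow, T-duality, and noncollapsing of Type I singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that Type I singularities of generalized Ricci flow do not collapse in dimensions three and four, and deduce that every singular point has a smooth, complete, nonflat blowup limit. In higher dimensions we show that Type I blowup limits have dimension at least four. No symmetry and no further condition on the torsion is assumed. The proof uses no entropy formula. It rests on a topological bound for the flux of the T-dual of a collapsing fibration, and applies to Type I super Ricci flows in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$, $n \geq 3$, be a closed connected manifold. A family of metrics $g_t$ and closed three-forms $H_t$ solves \emph{generalized Ricci flow}, also called $B$-field renormalization group flow, if
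\begin{gather} \label{GRF}
\begin{split}
\dt g =&\ - 2 \Rc + \tfrac{1}{2} H^2,\\
\dt H =&\ - d d^*_g H,
\end{split}
\end{gather}
where $H^2_{ij} = H_{ipq} H_j^{\ pq}$. This system is the one-loop flow of the nonlinear sigma model, and is the Ricci flow of generalized geometry \cite{Streets}. Up to diffeomorphisms it contains pluriclosed flow \cite{ST}. A solution on $[0,T)$, $T < \infty$, is \emph{Type I} if
\begin{align} \label{typeI}
\brs{\Rm} + \brs{H}^2 \leq \frac{A}{T-t}
\end{align}
for some $A$. The bound on $H$ here is a consequence of the bound on curvature (cf. Lemma \ref{normalize}).

The first step in analyzing a singularity is to decide whether the rescaled solutions converge or collapse. Streets \cite{Streets} drew attention to this alternative for (\ref{GRF}). Having shown that the flow commutes with T-duality, he proposed T-duals as models for the collapsing case. For Ricci flow that case does not occur. This was shown by Hamilton \cite{Hamilton} for Type I singularities in dimension three, and by Perelman \cite{Perelman} in general. Perelman's energy monotonicity extends to (\ref{GRF}) \cite{OSW}, but the derivative of his shrinking entropy acquires a term $-\frac16 \brs{H}^2$ of the wrong sign. Garcia-Fernandez and Streets (\cite{GFS} Theorem 6.29) proved noncollapsing when this term can be absorbed by a torsion-bounding subsolution, and further entropy and heat kernel estimates involving the torsion appear in \cite{XLi}, \cite{Streets2}. At a Type I singularity the bad term can have the nonintegrable size $(T-t)^{-1}$. This already happens for the T-dual of the shrinking three-sphere (cf. Example \ref{hopf}).

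Our first result excludes collapse at this scale-invariant rate in dimensions three and four.

\begin{thm} \label{mainthm}
Given $A, \iota_0 > 0$ there exists $c > 0$ with the following property. Let $(M^n, g_t, H_t)$, $n \in \{3,4\}$, be a solution of (\ref{GRF}) on $[0,T)$ satisfying (\ref{typeI}) and $\inj(g_0) \geq \iota_0 \sqrt{T}$. Then for all $t \in [0,T)$,
\begin{align*}
\inj(g_t) \geq c \sqrt{T-t}.
\end{align*}
\end{thm}

\begin{rmk}
It follows that these solutions are $\kappa$-noncollapsed at all scales in the parabolic sense. Indeed, suppose $\brs{\Rm} + \brs{H}^2 \leq r^{-2}$ on $B_t(x,r) \times [t-r^2,t]$. The metrics are uniformly equivalent there, and $\inj(g_{t-r^2}) \geq cr$. Hence $\Vol B_t(x,r) \geq \kappa r^n$.
\end{rmk}

In arbitrary dimension the same argument limits the number of directions which can collapse.

\begin{thm} \label{dimthm}
Let $(M^n, g_t, H_t)$ be a Type I solution of (\ref{GRF}), and let $x_i \in M$ and $t_i \to T$. Every pointed Gromov-Hausdorff limit of $(M, (T-t_i)^{-1} g_{t_i}, x_i)$ has dimension at least $\min\{n,4\}$.
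\end{thm}

Call $x \in M$ a \emph{singular point} if $\brs{\Rm}$ is unbounded on $U \times [0,T)$ for every neighborhood $U$ of $x$. Theorem \ref{mainthm} leads to singularity models at all such points.

\begin{thm} \label{modelthm}
Let $(M^n, g_t, H_t)$, $n \in \{3,4\}$, be a Type I solution of (\ref{GRF}), let $x$ be a singular point, and let $\lambda_i \searrow 0$. A subsequence of
\begin{align*}
\left(M,\ \lambda_i^{-1} g_{T + \lambda_i t},\ \lambda_i^{-1} H_{T + \lambda_i t},\ x \right)
\end{align*}
converges smoothly to a complete nonflat solution of (\ref{GRF}) on $(-\infty,0)$ with $\inj \geq c \sqrt{\brs{t}}$.
\end{thm}

For Ricci flow, Theorem \ref{modelthm} is due to Enders, M\"uller and Topping \cite{EMT}, building on Naber \cite{Naber}, and the limits are then shrinking solitons. We make no claim of self-similarity here. We also leave open whether Type I collapse can occur for $n \geq 5$, and our method does not address Type II singularities.

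The proofs of Theorems \ref{mainthm} and \ref{dimthm} use only derivative estimates and the inequality $\dt g \geq -2\Rc$, which defines a super Ricci flow \cite{MT}. The general statement is Theorem \ref{superthm}. The idea is easiest to describe when a circle is collapsing. T-duality inverts the length of the circle and turns its Euler class into flux (cf. \cite{BEM}, \cite{Streets}). After parabolic rescaling, let $a$ denote the length of the dual circle and $b$ the size of the dual flux. We show that over a fixed interval of rescaled time,
\begin{align} \label{recursion}
a_{\mathrm{new}} \leq \tfrac{1}{2} a + C b, \qquad b_{\mathrm{new}} \leq b.
\end{align}
Thus $a$ stays bounded, and the original circle cannot become arbitrarily short. The first inequality is parabolic. The second is topological: on a base of dimension at most three, flux can be measured on connected embedded surfaces, without reference to a metric. This inequality has no error term, which is essential because it is iterated arbitrarily many times. We define $a$ and $b$ directly for singular fibrations with nilpotent fibers, so no dual manifold has to be constructed.

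Several earlier ideas enter the argument. The parabolic estimate is a local, inhomogeneous version of the monotonicity of Ilmanen and Knopf \cite{IK} for closed one-forms. Following a collapsing structure along a continuous family of metrics goes back to Petrunin, Rong and Tuschmann \cite{PRT}, and the role of second homotopy in injectivity radius estimates to \cite{FR}, \cite{PT}. Collapsing at infinite time was studied by Lott \cite{Lott} for Ricci flow and by Gindi and Streets \cite{GS} for (\ref{GRF}).

The paper is organized as follows. In \S \ref{backgrnd} we introduce the rescaled flow and record distance estimates. In \S \ref{parabolic} we prove the two parabolic estimates we need. Section \ref{topflux} constructs the norm used to measure flux, and \S \ref{geomflux} establishes (\ref{recursion}). In \S \ref{proofs} we prove the theorems and give examples.

\section{Background on Type I flows} \label{backgrnd}

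\subsection{Normalized flows}

\begin{defn}
Fix constants $A_0, A_1, \dots$. A family of metrics $g_t$ on an $n$-manifold, not necessarily complete, is a \emph{normalized flow} if
\begin{align} \label{normalized}
\dt g \geq g - 2 \Rc, \qquad \brs{\N^j \Rm} + \brs{\N^j \partial_t g} \leq A_j \quad \mbox{for all } j \geq 0.
\end{align}
\end{defn}

We write $\square = \partial_t - \Delta$. Unless stated otherwise, $C$ denotes a constant depending only on $n$, the $A_j$, and, from \S \ref{geomflux} on, the constant $\iota$ fixed there. Further dependence is shown by a subscript. By (\ref{normalized}), the $C^j$ norms of a fixed tensor at times $t$ and $t'$ agree up to a factor $C_j e^{C_j\brs{t-t'}}$.

\begin{lemma} \label{normalize}
Let $(M^n, g_t, H_t)$ solve (\ref{GRF}) on $[0,T)$. If $(T-t) \brs{\Rm}$ is bounded, then the solution is Type I. If (\ref{typeI}) holds, then for $t \geq T/2$ the metrics $(T-t)^{-1} g_t$ form a normalized flow in the time variable $\log \frac{T}{2(T-t)} \in [0,\infty)$, with $A_j$ depending only on $j$, $n$ and $A$.
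\end{lemma}

\begin{proof}
The Bochner formula and $\brs{H^2}^2 \geq \frac1n \brs{H}^4$ give
\begin{align} \label{Hev}
\square \brs{H}^2 \leq C_n \brs{\Rm} \brs{H}^2 - \tfrac{3}{2n} \brs{H}^4.
\end{align}
A large multiple of $(T-t)^{-1}$ is a supersolution, which proves the first claim. Next, the smoothing estimates for (\ref{GRF}) (\cite{YLi} Theorem 1.4) say that bounds for $\Rm$ and $H$ on a unit time interval give bounds for all their derivatives at its end. Applying them to $[2t-T,t]$, rescaled to unit length, gives the second condition in (\ref{normalized}). The first follows from $H^2 \geq 0$.
\end{proof}

We can now state the general form of our result.

\begin{thm} \label{superthm}
Fix $n \geq 3$, constants $A_j$, and $v > 0$. Let $\mathcal C$ be the class of normalized flows on $[0,\infty)$, on closed connected oriented $n$-manifolds, whose unit balls at time $0$ have volume at least $v$. Every pointed Gromov-Hausdorff limit of time slices of flows in $\mathcal C$ has dimension at least $\min\{n,4\}$.
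\end{thm}

\subsection{Distance estimates}

Given a normalized flow and a point $x$, put $d_t = d_{g_t}(x,\cdot)$. We say the flow is \emph{complete to radius $\rho$} if the closed balls $\{d_t \leq \rho\}$ are compact at all times considered. Differential inequalities for $d_t$ are meant in the barrier sense: they hold for a smooth function touching $d_t$ from above.

\begin{lemma} \label{distance}
There is a constant $c_0$ such that, if the flow is complete to radius $\rho > 2c_0$, then on $\{0 < d_t < \rho\}$,
\begin{align*}
\partial_t d_t \geq \tfrac12 d_t - c_0, \qquad \mbox{and} \qquad \square d_t \geq \tfrac12 d_t - c_0 \quad \mbox{where } d_t \geq 1.
\end{align*}
In particular, if $s \leq t$ and $d_t < \rho$, then
\begin{align} \label{nesting}
d_s - 2c_0 \leq e^{-(t-s)/2} (d_t - 2c_0).
\end{align}
\end{lemma}

\begin{proof}
Along a unit speed minimizing geodesic $\gamma$, the second variation formula gives $\int_\gamma \Rc(\gamma',\gamma') \leq C$, whatever its length (cf. \cite{Perelman} Lemma 8.3). By (\ref{normalized}) the length of $\gamma$ has time derivative at least $\frac12 d_t - C$. Laplacian comparison gives $\Delta d_t \leq C$ where $d_t \geq 1$. Integrating the first inequality backward in time gives (\ref{nesting}).
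\end{proof}

Fix a smooth nondecreasing function $\varphi \geq 0$ which is constant on $[0,\frac32]$ and equals $e^r$ for $r \geq 2$. Where $d_t \geq 2$ we have $\square \varphi(d_t) \geq (\frac12 d_t - c_0 - 1) e^{d_t}$, so $\square \varphi(d_t)$ is bounded below everywhere. Hence for a large constant $c_1$ the weight $\Phi = c_1 + \varphi(d_t)$ satisfies $\Phi > e^{d_t}$, $\brs{\N \Phi} \leq C \Phi$, and
\begin{align} \label{weight}
\square \Phi \geq - \tfrac14 \Phi, \qquad \square \Phi \geq \left(\tfrac14 d_t - C\right) \Phi, \qquad \square \Phi^2 \geq \Phi^2 - C.
\end{align}

\section{Parabolic estimates} \label{parabolic}

\subsection{Periods of one-forms}

We write $\ell_t(\gamma)$ for the length of a curve at time $t$.

\begin{prop} \label{periods}
There are constants $R_0 \geq 2c_0 + 10$ and $\Lambda$ with the following property. Let $g_t$, $t \in [0,L]$, be a normalized flow which is complete to radius $R_0 + \Lambda L$ about $x$. Let $\vartheta$ be a one-form on $B_0(x,R_0)$ which at time $0$ satisfies
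\begin{align*}
\brs{\vartheta} + \brs{\N \vartheta} \leq a, \qquad \brs{d\vartheta} + \brs{\N d \vartheta} \leq b.
\end{align*}
Then every closed curve $\gamma$ in $B_L(x,1)$ satisfies
\begin{align*}
\brs{\int_\gamma \vartheta} \leq \left( C e^{-L/4} a + C_L b \right) \ell_L(\gamma).
\end{align*}
\end{prop}

\begin{proof}
Choose a smooth domain with $B_0(x,R_0-1) \subset \Omega \Subset B_0(x,R_0)$. On $\Omega \times [0,L]$ solve
\begin{align*}
\square \psi = \divg_{g_t} \vartheta
\end{align*}
with zero initial and boundary values. The form $\alpha = \vartheta + d\psi$ has the same integrals over closed curves as $\vartheta$, so it suffices to bound $\brs{\alpha}$.

We begin with a crude bound. Since $\brs{\divg_{g_t} \vartheta} \leq C e^{Ct} a$, the maximum principle gives $\brs{\psi} \leq C e^{Ct} a$. Interior gradient estimates, applied after pulling back by the exponential map, then give
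\begin{align} \label{crude}
\brs{\alpha}(y,t) \leq C e^{c_2 t} a \qquad \mbox{whenever } B_t(y,1) \subset \Omega.
\end{align}
Here $C$ and $c_2$ do not depend on $R_0$. Set $\Lambda = c_2 + 1$ and $R_0 = 2(c_0 + \Lambda) + 10$. By Lemma \ref{distance}, $\partial_t d_t > \Lambda$ wherever $d_t \geq R_0 - 2$. Therefore $\{d_t \leq R_0 - 2 + \Lambda t\} \subset \{d_0 \leq R_0 - 2\}$, and (\ref{crude}) holds on the compact set
\begin{align*}
D = \{ (y,t) : 0 \leq t \leq L,\ d_t(y) \leq R_0 - 3 + \Lambda t \}.
\end{align*}

Next, $\partial_t \alpha = - dd^* \alpha = \Delta \alpha - \Rc(\alpha) + d^* d \vartheta$. Combining this with (\ref{normalized}), the Ricci terms cancel, and where $\alpha \neq 0$ we obtain
\begin{align*}
\square \brs{\alpha} \leq - \tfrac12 \brs{\alpha} + \beta, \qquad \beta := \sup_{\Omega \times [0,L]} \brs{d^* d\vartheta} \leq C_L b.
\end{align*}
By (\ref{weight}) the function $w = C' a e^{-t/4} \Phi + 2 \beta$ satisfies $\square w \geq -\frac12 w + \beta$. On the lateral boundary of $D$ we have $\Phi \geq e^{\Lambda t}$. So for large $C'$, (\ref{crude}) gives $\brs{\alpha} \leq w$ there and at $t = 0$. By the maximum principle $\brs{\alpha} \leq w$ on $D$. Evaluating on $B_L(x,1)$ at time $L$ finishes the proof.
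\end{proof}

\subsection{Regular points}

The next estimate is used only for Theorem \ref{modelthm}. It is analogous to the nondegeneracy theorem of Giga and Kohn \cite{GK}.

\begin{prop} \label{regular}
Let $(M^n,g_t,H_t)$ be a Type I solution of (\ref{GRF}), and set
\begin{align*}
q = (T-t)^2 \left( \brs{\Rm}^2 + \brs{\N H}^2 + \brs{H}^4 \right).
\end{align*}
There exist $\epsilon, \rho > 0$ such that if $q \leq \epsilon$ on $B_t(x, (\rho+1) \sqrt{T-t})$ at one time $t \geq T/2$, then $x$ is not a singular point.
\end{prop}

\begin{proof}
We work in the normalized flow, translating the given time to $0$. There $q \leq Q$ for some $Q$. The evolution equations of $\brs{\Rm}^2$ and $\brs{\N H}^2$ (\cite{YLi} Corollaries 4.2 and 4.4) contain the terms $\brs{\Rm}\brs{H}\brs{\N^2 H}$ and $\brs{H}\brs{\N H}\brs{\N \Rm}$. In the sum these are absorbed by the gradient terms, so
\begin{align*}
\square q \leq -2q + C_0 q^{3/2}.
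\end{align*}
Choose $\rho$ with $\epsilon e^\rho > Q$, and center $\Phi$ at any $x' \in B_0(x,1)$. We claim that $q < \epsilon e^{-3t/2} \Phi$. This holds initially. At a first point of equality we would have
\begin{align*}
C_0 q^{1/2} \geq \tfrac12 + \Phi^{-1} \square \Phi.
\end{align*}
Since $q \leq Q$, the second inequality of (\ref{weight}) bounds $d_t$ at this point independently of $\epsilon$. Thus $q \leq C \epsilon$ there. The first inequality of (\ref{weight}) gives $C_0 q^{1/2} \geq \frac14$, a contradiction for small $\epsilon$.

For small $\epsilon$ it follows that $\square (e^{2t} q) \leq e^{-t/4} \Phi^2$. By the third inequality of (\ref{weight}),
\begin{align*}
\square \left( e^{2t} q - 2 e^{-t/4} \Phi^2 \right) \leq C e^{-t/4}.
\end{align*}
Hence $e^{2t} q(x',t) \leq C$. This says that the curvature of the original flow is bounded on the fixed neighborhood $B_0(x,1)$.
\end{proof}

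\section{Topological flux} \label{topflux}

From now on $G = \Spin(n)$, with Lie algebra $\fg$ and a fixed bi-invariant metric. Cohomology has real coefficients unless indicated. In this section $Z$ is an oriented $G$-manifold without boundary, with finite principal isotropy and
\begin{align*}
k := \dim Z - \dim G \leq 3.
\end{align*}
Let $Z^\circ \subset Z$ be the open set of points with finite isotropy. Then $Z^\circ/G$ is an oriented orbifold of dimension $k$.

A class $\e \in H^2(Z)$ determines two kinds of numbers. Represent it by an invariant form $\omega$. Since $\fg$ is semisimple there is a unique equivariant map $\mu : Z \to \fg^*$ with $d \mu(X) = - i_X \omega$, where $X \in \fg$ also denotes the induced vector field. Adding $d\beta$ to $\omega$, with $\beta$ invariant, adds $\beta(X)$ to $\mu(X)$. So the restriction $w_z(\e)$ of $\mu(z)$ to the isotropy algebra $\fg_z$ depends only on $\e$.

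Next choose a $\fg$-valued connection $\mathcal A$ for the locally free action on $Z^\circ$. The form $\overline{\omega} = \omega - d \langle \mu, \mathcal A \rangle$ is basic. If two closed basic forms differ by $d\beta$ with $\beta$ invariant, then $\beta$ is basic by the uniqueness of $\mu$. Hence $\overline{\e} = [\overline\omega] \in H^2(Z^\circ/G)$ also depends only on $\e$.

\begin{defn}
A \emph{test cycle} is a closed, connected, oriented, invariant embedded submanifold $S \subset Z^\circ$ with $\dim S/G = 2$. The \emph{flux norm} of $\e \in H^2(Z)$ is
\begin{align*}
\NN_Z(\e) = \sup_{z \in Z} \brs{w_z(\e)} + \sup_{S} \brs{\int_{S/G} \overline{\e}} \in [0,\infty],
\end{align*}
where an empty supremum is zero.
\end{defn}

No metric on $Z$ is involved. In particular, every equivariant open embedding $\Psi : Z' \to Z$ satisfies
\begin{align} \label{monotone}
\NN_{Z'}(\Psi^* \e) \leq \NN_Z(\e).
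\end{align}

\begin{lemma} \label{definite}
If $\NN_Z(\e) = 0$ then $\e = 0$.
\end{lemma}

\begin{proof}
We first show $\overline{\e} = 0$. If $k \leq 1$ this is trivial. If $k = 2$, only the compact components of $Z^\circ/G$ carry second cohomology, and these are quotients of test cycles. Suppose $k = 3$ and $\overline{\e} \neq 0$. By Poincar\'e duality $\overline{\e}$ pairs nontrivially with a class in $H^1_c(Z^\circ/G;\mathbb Z)$. Represent that class by a smooth invariant map $Z^\circ \to S^1$ which is constant outside a compact set. By the coarea formula, $\overline\omega$ has nonzero integral over the quotient of some compact regular level set. The components of this level set are test cycles, a contradiction. Thus $\e$ vanishes on $Z^\circ$.

The class $\e$ also vanishes on each orbit. Indeed, since $w_z(\e) = 0$, the formula $\beta(X) = \mu(X)$ defines an invariant one-form on $Gz$, and $d\beta = \omega$ there.

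Now stratify $Z \setminus Z^\circ$ by the conjugacy class of $\fg_z$. The normal space to a stratum is the sum of the nontrivial $\fg_z$-modules in the slice. It is a faithful module because the principal isotropy is finite. So each stratum has codimension at least two, and in codimension two $\fg_z = \mathfrak{so}(2)$. Let $Z_1$ be the open set obtained by deleting the strata of codimension at least three. By transversality $H^2(Z) \to H^2(Z_1)$ is injective. By the Gysin sequence,
\begin{align*}
\e|_{Z_1} = \sum_i \lambda_i [\Sigma_i],
\end{align*}
a locally finite sum over the co-orientable components $\Sigma_i$ of $Z_1 \setminus Z^\circ$. On an orbit $Gz \subset \Sigma_i$ this restricts to $\lambda_i$ times the Euler class of the normal bundle of $\Sigma_i$. That Euler class is nonzero, because the unit normal bundle over $Gz$ is a homogeneous space of $G$ and so has $b_1 = 0$. Hence every $\lambda_i$ vanishes.
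\end{proof}

\begin{lemma} \label{finite}
Suppose $Z$ is connected and simply connected, and let $\Omega \Subset Z$ be an invariant open set with smooth boundary. Then $\NN_\Omega$ is finite on $H^2(\Omega)$.
\end{lemma}

\begin{proof}
A class in $H^2(\Omega)$ has an invariant representative which is smooth on $\overline{\Omega}$, so $w_z$ is bounded. If $k \leq 2$ there is at most one test cycle up to orientation, since $Z^\circ$ is connected. Suppose $k = 3$, and set
\begin{align*}
E = (Z \setminus \Omega) \cup (Z \setminus Z^\circ).
\end{align*}
Each component of $Z \setminus \Omega$ meets $\partial \Omega$. By the slice theorem $Z \setminus Z^\circ$ is locally connected, so only finitely many of its components meet $\overline{\Omega}$. Thus $E$ has finitely many components.

A test cycle $S \subset \Omega$ is a closed connected hypersurface in the simply connected manifold $Z$. It therefore separates $Z$ into two sides, and this partitions the components of $E$. If $S$ and $S'$ give the same partition, the characteristic functions of corresponding sides differ by an invariant function with compact support in $\Omega \cap Z^\circ$. By Stokes' theorem the integrals of $\overline\omega$ over $S/G$ and $S'/G$ then agree up to sign. So these integrals take only finitely many values.
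\end{proof}

\section{Geometric flux} \label{geomflux}

\subsection{Collapsed frame bundles}

Let $\pi : P \to N$ be the oriented orthonormal frame bundle of a Riemannian manifold, or a fiberwise double cover of it. The group $G$ acts on $P$, and the Levi-Civita connection determines an invariant metric $h$ for which $\pi$ is a Riemannian submersion. Along a normalized flow we identify the frame bundles at different times by Uhlenbeck's trick. This gives metrics $h_t$ on a fixed $P$, with $\Rm(h_t)$, $\partial_t h_t$ and all their derivatives bounded.

For a pointed Riemannian $G$-manifold $(Z,z)$, let $Z(r)$ be the open tube of radius $r$ about the orbit $Gz$. We will use the following form of the structure theory of Fukaya \cite{Fukaya} and Cheeger-Fukaya-Gromov (\cite{CFG} Theorem 2.6 and \S\S 3--4, cf. also \cite{NT}).

\begin{thm} \emph{(\cite{CFG}, \cite{Fukaya})} \label{CFGthm}
Let $(P_i,h_i,p_i)$ be the frame bundles of closed oriented $n$-manifolds $M_i$ with $\brs{\N^j \Rm} \leq A_j$. After passing to a subsequence the following hold.
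\begin{enumerate}
\item The $P_i$ converge in the pointed equivariant Gromov-Hausdorff sense to a complete smooth Riemannian $G$-manifold $(Y,y)$, and $M_i \to Y/G$. The principal isotropy of $Y$ is finite, and $\brs{\N^j \Rm_Y} \leq B_j$, where the $B_j$ depend only on $n$ and the $A_j$.
\item Suppose the convexity radius of $Y$ is at least $\iota$. There is a constant $K$, depending only on $n$, $\iota$ and the $A_j$, such that for any $\eta, r > 0$ and all large $i$ there is an equivariant proper submersion $f$ from a neighborhood of $Gp_i$ onto $Y(r)$, with $d(f(p_i),y) \leq \eta$, satisfying:
\begin{enumerate}
\item $df$ changes the lengths of horizontal vectors by a factor at most $e^\eta$, and $\brs{\N df} \leq K$;
\item the fibers are connected, have intrinsic diameter at most $\eta$, and are $K$-bi-Lipschitz to nilmanifolds with left-invariant metrics of curvature at most $K$ in absolute value.
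\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rmk}
We recall why the last assertions of (1) hold. Locally $Y$ is the quotient of the frame bundle of a smooth ball by a local group of isometries with nilpotent Lie algebra $\mathfrak n$. The lifted Killing fields $X$ preserve the canonical parallelism, so $\brs{\N^j X} \leq C_j \brs{X}$, and O'Neill's formula gives the $B_j$. If $X \in \mathfrak n$ vanishes at a point of the ball, then $\operatorname{ad} X$ is both skew and nilpotent, so $X$ is central. At a generic point $X$ therefore acts trivially along the orbit as well as on the slice, and so $X = 0$.
\end{rmk}

For the rest of this section fix $\iota \in (0,\frac14]$, the corresponding $K$, and an integer $m \leq \dim G + 3$.

\begin{defn}
An \emph{$\eta$-fibration} at $p \in P$ is an equivariant proper submersion $f$ from an invariant neighborhood of $p$ onto a connected Riemannian $G$-manifold $Z^m$ with finite principal isotropy, satisfying (a) and (b) above. Taking $z = f(p)$ as base point, we also require that $Z(1/\eta)$ is relatively compact, and that $\brs{\N^j \Rm} \leq B_j$ and the convexity radius is at least $\iota$ on $Z(1/\eta)$. We call $F = f^{-1}(z)$ the \emph{central fiber}.
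\end{defn}

Two standard facts will be used repeatedly. First, by (a), horizontal transport along curves of bounded length is uniformly bi-Lipschitz between fibers, and lifting radial geodesics gives a $C$-Lipschitz deformation retraction of $f^{-1}(B(w,\iota))$ onto $f^{-1}(w)$. Second, the targets of $\eta$-fibrations are precompact: any sequence subconverges smoothly, on tubes of radius less than $1/\eta$, by means of \emph{equivariant} embeddings. This follows from Cheeger-Gromov compactness and the conjugacy of $C^1$-close actions of a compact group \cite{GrK}.

\subsection{The dual length and the dual flux}

\begin{defn}
Let $f$ be an $\eta$-fibration and $W \subset Z$ a connected open set containing $z$. A \emph{charge} over $W$ is a locally constant family of classes $\xi_w \in H^1(f^{-1}(w);\mathbb Z)$, $w \in W$. Its \emph{dual length} is
\begin{align*}
\|\xi\| = \sup \left\{ \frac{\brs{\langle \xi_z, \gamma \rangle}}{\ell(\gamma)} : \gamma \mbox{ a nonconstant closed curve in } F \right\}.
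\end{align*}
Its \emph{dual flux} $\e(\xi) \in H^2(W)$ is the transgression of $\xi$. That is, $\e(\xi) = [\omega]$ whenever $f^*\omega = d\theta$ for a one-form $\theta$ which represents $\xi$ on each fiber.
\end{defn}

For a principal circle bundle and the generator $\xi$, the number $\|\xi\|$ is the reciprocal of the fiber length, and $\e(\xi)$ is the Euler class up to sign. These are the fiber length and the fiber integral of the three-form on the T-dual, which explains the names.

\begin{lemma} \label{charges}
Every nonzero charge satisfies $\|\xi\| \geq (2 \diam F)^{-1}$. Conversely, if $0 < \delta \leq \diam F \leq 1$, there is a nonzero class in $H^1(F;\mathbb Z)$ with $\|\xi\| \leq C_\delta$.
\end{lemma}

\begin{proof}
The first claim holds because $\pi_1(F)$ is generated by loops of length at most $2 \diam F$. For the second we may assume by (b) that $F$ is a nilmanifold with a left-invariant metric. Its Lie bracket is bounded, since the scalar curvature equals $-\frac14 \brs{[\cdot,\cdot]}^2$. The lower central series presents $F$ as an iterated Riemannian submersion with flat tori $T_1, T_2, \dots$ as successive quotients, so $\diam F \leq \sum \diam T_j$. Let $\sigma = \diam T_1$. The lattice of $T_1$ is generated by vectors of length at most $2\sigma$. Their $j$-fold brackets lie in the lattice of $T_j$, span it over $\R$, and have length at most $C\sigma^j$. Thus $\diam T_j \leq C \sigma^j$, and $\sigma$ is bounded below in terms of $\delta$. By the transference theorem for lattices, $T_1$ carries a nonzero integral parallel one-form of norm at most $C/\sigma$. Its pullback to $F$ is the required class.
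\end{proof}

\begin{lemma} \label{cech}
Let $\xi$ be a charge over $Z(r+1)$, where $r + 2 \leq 1/\eta$. There are a closed two-form $\omega_1$ on $Z(r)$ and a one-form $\theta_1$ on $f^{-1}(Z(r))$, representing $\xi$ on the fibers, such that
\begin{align*}
d\theta_1 = f^* \omega_1, \qquad \brs{\theta_1} + \brs{\omega_1} + \brs{\N \omega_1} \leq C_r \|\xi\|.
\end{align*}
\end{lemma}

\begin{proof}
Cover $Z(r)$ by boundedly many convex balls $B_i$ of radius $\iota/2$, and choose a subordinate partition of unity $\chi_i$ with bounded derivatives. On the fiber over the center of $B_i$, the class $\xi$ is represented by a closed form of norm at most $C_r \|\xi\|$. This follows from horizontal transport and the duality between comass and stable norm \cite{Federer}. Pulling back by the retraction gives a closed form $\alpha_i$ on $f^{-1}(B_i)$ with $\brs{\alpha_i} \leq C_r \|\xi\|$.

On the connected set $f^{-1}(B_i \cap B_j)$ write $\alpha_i - \alpha_j = d \phi_{ij}$, with $\phi_{ji} = -\phi_{ij}$ and $\brs{\phi_{ij}} \leq C_r\|\xi\|$. The sums $c_{ijl} = \phi_{ij} + \phi_{jl} + \phi_{li}$ are constants. Suppressing $f^*$, set
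\begin{align*}
\theta_1 = \sum_j \chi_j \alpha_j + \sum_{j,l} \phi_{jl}\, \chi_l\, d\chi_j.
\end{align*}
This represents $\xi$ on each fiber, and over $B_i$ one computes $d\theta_1 = \sum_{j,l} c_{ijl}\, d\chi_l \wedge d\chi_j$.
\end{proof}

We now improve the curvature of $\theta_1$ from size $\|\xi\|$ to the size of the flux norm, and descend to $N$. Set $R = R_0 + 4$ and $x = \pi(p)$.

\begin{prop} \label{connection}
Let $f$ be an $\eta$-fibration with $\eta$ small. Suppose $Z(R)$ is oriented, $\xi$ is a charge over $Z(R)$, and $b = \NN_{Z(R)}(\e(\xi))$. There is a one-form $\vartheta$ on $B(x,R_0) \subset N$ with
\begin{align*}
\brs{\vartheta} + \brs{\N \vartheta} \leq C \|\xi\|, \qquad \brs{d\vartheta} + \brs{\N d\vartheta} \leq Cb,
\end{align*}
such that every closed curve $\gamma$ in $f^{-1}(B(z,\iota))$ satisfies
\begin{align} \label{periodformula}
\brs{ \langle \xi, \gamma \rangle - \int_{\pi \circ \gamma} \vartheta } \leq C b\, \ell(\gamma).
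\end{align}
\end{prop}

\begin{proof}
Take $\theta_1, \omega_1$ over $Z(R-1)$ from Lemma \ref{cech}. We claim that on $Z(R-2)$,
\begin{align} \label{hodge}
\omega_1 = \omega + d\beta, \qquad \brs{\omega} \leq Cb, \qquad \brs{\beta} \leq C \|\xi\|.
\end{align}
It suffices to find such a constant along any convergent sequence of targets. The equivariant embeddings then provide a fixed invariant smooth domain $\Omega$ with $Z(R-2) \subset \Omega \Subset Z(R-1)$. Let $\omega_1 = \omega + d\beta$ be the Hodge decomposition on $\overline{\Omega}$, for the limit metric and absolute boundary conditions. Elliptic estimates give the bound on $\beta$. By Lemma \ref{definite}, the linear functionals appearing in $\NN_\Omega$ separate points of the finite dimensional space $H^2(\Omega)$. Hence finitely many of them do, and $\brs{\omega} \leq C \NN_\Omega(\e(\xi))$. Now (\ref{monotone}) proves (\ref{hodge}).

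The form $\theta = \theta_1 - f^*\beta$ is defined over $B(x,R-3)$, with $\brs{\theta} \leq C\|\xi\|$ and $\brs{d\theta} \leq Cb$. On $B(z,\iota)$ write $\omega = d\beta'$ with $\brs{\beta'} \leq Cb$. Then $\theta - f^*\beta'$ is closed and represents $\xi$ on $f^{-1}(B(z,\iota))$. Thus (\ref{periodformula}) holds with $\int_\gamma \theta$ in place of $\int_{\pi \circ \gamma} \vartheta$.

Next we smooth $\theta$. Let $E_i$ be the canonical parallelism of $P$, and let $\Theta_v$ be the time one flow of $\sum v_i E_i$. Average $\Theta_v^* \theta$ against a fixed bump function supported at small $\brs{v}$, and then average over $G$. The result is an invariant form $\theta_2$ over $B(x,R_0)$. Both averages commute with $d$. In exponential coordinates the first is an integral operator whose kernel has uniformly bounded derivatives. Therefore
\begin{align*}
\brs{\N^j \theta_2} \leq C_j \|\xi\|, \qquad \brs{\N^j d\theta_2} \leq C_j b.
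\end{align*}
Each diffeomorphism used moves $\gamma$ through a cylinder of area at most $C\ell(\gamma)$. So $\int_\gamma \theta_2$ and $\int_\gamma \theta$ differ by at most $Cb\,\ell(\gamma)$.

Finally, invariance gives $\theta_2([X,X']) = d\theta_2(X,X')$ for the vector fields $X, X'$ of the action. Since $[\fg,\fg] = \fg$, the part of $\theta_2$ which is vertical for $\pi$ is bounded by $C_j b$ in $C^j$. Its horizontal part is $\pi^*\vartheta$, where $\vartheta$ is the required form.
\end{proof}

\subsection{Evolution of the dual length and flux}

We first compare fibrations at two different times. For related stability results see \cite{JX}, \cite{PRT}.

\begin{lemma} \label{transition}
Given $L \geq 2$, the following holds for small $\eta$. Let $g_t$, $t \in [0,L]$, be a normalized flow which is complete to radius $1/\eta$ about $x$. Let $f$ and $f'$ be $\eta$-fibrations at $p$ for $h_0$ and $h_L$, with targets $Z$ and $Z'$. Then $V' = (f')^{-1}(Z'(R))$ lies in $f^{-1}(Z(R-1))$, and there is an equivariant open embedding $\Psi : Z'(R) \to Z(R)$ with
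\begin{align*}
d(\Psi \circ f', f) < \iota/2 \qquad \mbox{on } V'.
\end{align*}
\end{lemma}

\begin{proof}
The set $V'$ lies over $B_L(x,R+1)$, which by (\ref{nesting}) is contained in $B_0(x,R-2)$. This gives the first claim.

For the second, consider any sequence of such data with $\eta_i \to 0$. Along a subsequence the targets converge smoothly and equivariantly to complete manifolds $Z_\infty$ and $Z_\infty'$. On bounded tubes we regard $f_i$ and $f_i'$ as maps into these limits. By (a) and (b) they are Gromov-Hausdorff approximations for $h_0$ and $h_L$ respectively, with errors tending to zero. These two metrics are uniformly equivalent. So along a further subsequence there is an equivariant bi-Lipschitz homeomorphism $\Psi_\infty : Z_\infty' \to Z_\infty$ with $d(\Psi_\infty \circ f_i', f_i) \to 0$ on bounded tubes.

Fix a point of $Z_\infty'$, choose preimages under $f_i'$, and compose $f_i$ and $f_i'$ with the exponential maps of $h_0$ at these preimages, on a fixed small ball. By (a) the compositions subconverge in $C^1$ to submersions $\phi$ and $\phi'$, and $\Psi_\infty \circ \phi' = \phi$. Hence $\Psi_\infty$ is a $C^1$ diffeomorphism. On a compact tube it can be approximated in $C^1$ by smooth equivariant maps (cf. \cite{Bredon} Chapter VI). A close approximation is an embedding, and has the required properties for large $i$.
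\end{proof}

\begin{prop} \label{step}
There exist $L \geq 2$, $\eta_0 > 0$ and $C_*$ with the following property. In the setting of Lemma \ref{transition} with $\eta \leq \eta_0$, suppose $Z(R)$ is oriented and $\xi$ is a nonzero charge over $Z(R)$. Then $Z'(R)$ is oriented and carries a nonzero charge $\xi'$ with
\begin{align*}
\|\xi'\| \leq&\ \tfrac12 \|\xi\| + C_* \NN_{Z(R)}(\e(\xi)),\\
\NN_{Z'(R)}(\e(\xi')) \leq&\ \NN_{Z(R)}(\e(\xi)).
\end{align*}
\end{prop}

\begin{proof}
Orient $Z'(R)$ using $\Psi$. The fiber of $f'$ over $w$ lies in $f^{-1}(B(\Psi(w),\iota))$, where $\xi$ determines an integral class. Let $\xi'_w$ be its restriction. This defines a charge. If $B'$ is the ball about $z' = f'(p)$ of a suitably small radius depending on $L$, then for small $\eta$,
\begin{align*}
F \subset (f')^{-1}(B') \subset f^{-1}(B(z,\iota)).
\end{align*}
The middle set deformation retracts onto the central fiber $F'$ of $f'$. Since $\xi$ is nonzero on $F$, it follows that $\xi' \neq 0$.

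Write $f^*\omega = d\theta$ with $\theta$ representing $\xi$. Let $\zeta$ be the one-form on $V'$ obtained by integrating $\omega$ along the short geodesic homotopy from $f$ to $\Psi \circ f'$. Then
\begin{align*}
d(\theta + \zeta) = (f')^* \Psi^* \omega.
\end{align*}
If $\omega = d\beta$ on $B(\Psi(w),\iota)$, then on the fiber of $f'$ over $w$ the form $\theta + \zeta$ differs from $\theta - f^*\beta$ by an exact form. So it represents $\xi'_w$. Thus $\e(\xi') = \Psi^* \e(\xi)$, and the second inequality is (\ref{monotone}).

For the first, take $\vartheta$ from Proposition \ref{connection} at time $0$, and let $\gamma$ be a closed curve in $F'$. Then $\pi \circ \gamma$ lies in $B_L(x,1)$, and $\ell_0(\gamma) \leq C_L \ell_L(\gamma)$. By (\ref{periodformula}) and Proposition \ref{periods},
\begin{align*}
\brs{\langle \xi', \gamma \rangle} \leq \left( C e^{-L/4} \|\xi\| + C_L \NN_{Z(R)}(\e(\xi)) \right) \ell_L(\gamma).
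\end{align*}
The constant $C$ is independent of $L$ and $\eta$. We choose $L$ so that $Ce^{-L/4} \leq \frac12$, and then choose $\eta_0$.
\end{proof}

\section{Proofs of the theorems} \label{proofs}

\subsection{Proof of Theorem \ref{superthm}}

Let $\YY$ be the set of all limits $(Y,y)$, as in Theorem \ref{CFGthm}, of frame bundles of time slices of flows in $\mathcal C$. It is closed under limits and under change of base point. Let $m$ be the least dimension of a member of $\YY$, and let $\YY_m$ consist of the members of that dimension. Since $\dim Y/G = \dim Y - \dim G$, we assume for contradiction that
\begin{align*}
m - \dim G < \min\{n,4\}.
\end{align*}
The members of $\YY_m$ have a common lower bound on injectivity radius. Otherwise a sequence of them would collapse with bounded curvature to a member of $\YY$ of smaller dimension. Hence they have a common lower bound $\iota \leq \frac14$ on convexity radius, and \S \ref{geomflux} applies with these $m$ and $\iota$. Take $L$ and $C_*$ from Proposition \ref{step}, and fix $\eta \leq \eta_0$, small in terms of $L$.

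Choose flows in $\mathcal C$, frames $p_i$ and times $s_i$ such that $(P_i,h_{s_i},p_i)$ converges to a member of $\YY_m$. By Theorem \ref{CFGthm} there are $\eta_i$-fibrations at $p_i$ at time $s_i$, with $\eta_i \to 0$. We will show that their central fibers have diameter bounded below. We pass to subsequences freely, and often suppress the index $i$.

\subsubsection{The start of the collapse}

Let $J = J_i$ be the largest integer such that $s_i - JL \geq 0$ and there are $(\eta/10)$-fibrations at $p$ at each of the times $s_i, s_i - L, \dots, s_i - JL$. List these times in increasing order as $t_0, \dots, t_J$. Choose such fibrations $f_j$, with targets $Z_j$ and central fibers $F_j$, taking $f_J$ to be the $\eta_i$-fibration above.

We claim that $\diam F_0 \geq \delta$ for some $\delta > 0$ independent of $i$. If not, then by horizontal transport all fibers of $f_0$ over $Z_0(1)$ have diameter tending to zero along a subsequence. The limit of $(P,h_{t_0},p)$ then has dimension $m$. Time slices with $t \leq L$ are uniformly noncollapsed, and $m < \dim P$, so $t_0 > L$ for large $i$. The limit of $(P,h_{t_0-L},p)$ is bi-Lipschitz to the previous limit, and so also lies in $\YY_m$. Theorem \ref{CFGthm} now gives an $(\eta/10)$-fibration at time $t_0 - L$. This contradicts the choice of $J$.

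\subsubsection{Passing to a cover}

The targets $Z_0$ subconverge as $i \to \infty$. We may therefore identify one fixed connected $G$-manifold $W$ with an invariant open subset of each of them, so that $Z_0(8/\eta) \subset W \subset Z_0(10/\eta)$, and the metrics and base points converge on $W$. Let $\widehat Z_0$ be the universal cover of $W$, and let $\widehat P \to f_0^{-1}(W)$ be its pullback under $f_0$. The action of $G$ lifts to both spaces because $G$ is simply connected. Choose lifts $\widehat p$ of $p$ whose images in $\widehat Z_0$ converge.

The manifold $N = \widehat P/G$ covers the open set $U = f_0^{-1}(W)/G \subset M$, and $\widehat P$ is its frame bundle or a fiberwise double cover of it. By (\ref{nesting}),
\begin{align*}
B_t(x, 6/\eta) \subset B_{t_0}(x,6/\eta) \subset U \qquad \mbox{for all } t \geq t_0.
\end{align*}
Hence the flow pulled back to $N$ is complete to radius $1/\eta$ for all $t \geq t_0$. It also follows that $f_j^{-1}(Z_j(4/\eta)) \subset f_0^{-1}(W)$ for every $j$.

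Loops in $F_0$ lift to loops in $\widehat P$. By induction the same holds for each $F_j$, since $F_{j+1}$ lies in $f_j^{-1}(B(f_j(p),\iota))$, which deformation retracts onto $F_j$. It then holds for all fibers of $f_j$ over $Z_j(4/\eta)$, as they are isotopic to $F_j$. So each $f_j$ lifts to an $\eta$-fibration at $\widehat p$ with the same fibers. Its target is $\widehat Z_0$ for $j = 0$, and a cover $\widehat Z_j$ of $Z_j(4/\eta)$ for $j \geq 1$.

\subsubsection{The initial charge}

Since $\diam F_0 \geq \delta$, Lemma \ref{charges} gives a nonzero integral class on $F_0$ whose norm is bounded independently of $i$. As $\widehat Z_0$ is simply connected, it is orientable, and this class extends to a charge $\xi_0$ over all of $\widehat Z_0$.

Choose an invariant smooth domain $\Omega \Subset \widehat Z_0$, independent of $i$, with $\widehat Z_0(R) \subset \Omega \Subset \widehat Z_0(R+2)$ for large $i$. By Lemma \ref{cech}, the classes $\e(\xi_0)$ lie in a bounded subset of the finite dimensional space $H^2(\Omega)$. By Lemma \ref{finite}, $\NN_\Omega$ is a finite norm on this space. Thus there is a constant $Q$, independent of $i$, such that
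\begin{align*}
\|\xi_0\| \leq Q, \qquad \NN_{\widehat Z_0(R)}(\e(\xi_0)) \leq Q.
\end{align*}

\subsubsection{Iteration}

Applying Proposition \ref{step} to the flow on $N$ over the intervals $[t_j,t_{j+1}]$ in turn, we obtain nonzero charges $\xi_j$ over $\widehat Z_j(R)$ with
\begin{align*}
\NN_{\widehat Z_j(R)}(\e(\xi_j)) \leq Q, \qquad \|\xi_{j+1}\| \leq \tfrac12 \|\xi_j\| + C_* Q.
\end{align*}
Therefore $\|\xi_J\| \leq (1 + 2C_*) Q$, however large $J$ is. On the other hand, Lemma \ref{charges} gives
\begin{align*}
\|\xi_J\| \geq \frac{1}{2 \diam F_J} \geq \frac{1}{2\eta_i} \to \infty.
\end{align*}
This contradiction proves the theorem. \qed

\subsection{Consequences for generalized Ricci flow}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{dimthm}]
Passing to the orientation cover changes neither the hypotheses nor the dimensions of limits, so we may assume $M$ is oriented. By (\ref{typeI}) the metrics $g_t$, $t \in [0,T/2]$, are uniformly equivalent. Thus balls of radius $\sqrt{T/2}$ at these times have volume ratio bounded below in terms of $n$, $A$ and $\iota_0$. By Lemma \ref{normalize} the normalized flow belongs to a class $\mathcal C$ determined by these constants. Theorem \ref{dimthm} is now a case of Theorem \ref{superthm}.

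If $n \leq 4$, every limit of time slices of flows in $\mathcal C$ has dimension $n$. Hence the volumes of their unit balls have a uniform positive lower bound. With the curvature bound, this gives a lower bound on injectivity radius \cite{CGT}. Scaling back proves Theorem \ref{mainthm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modelthm}]
By (\ref{typeI}) and Theorem \ref{mainthm}, the rescaled flows have bounded curvature and torsion, and injectivity radius bounded below, on compact time intervals in $(-\infty,0)$. The compactness theorem (\cite{YLi} Theorem 1.5) gives a complete limit with $\brs{\Rm} + \brs{H}^2 \leq A/\brs{t}$ and $\inj \geq c\sqrt{\brs{t}}$. Suppose its curvature vanishes identically. Then (\ref{Hev}) and the maximum principle, applied from arbitrarily negative times, give $H = 0$. For large $i$ the hypothesis of Proposition \ref{regular} therefore holds at time $T - \lambda_i$. This is impossible because $x$ is singular.
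\end{proof}

\subsection{Examples}

\begin{ex} \label{hopf}
The basic T-dual pair of \cite{Streets} displays the recursion (\ref{recursion}). Take a circle bundle over the unit sphere with connection $\theta$ and $d\theta = k\, \omega_{S^2}$, $k \neq 0$. Ricci flow for $g = \phi\, \theta \otimes \theta + B g_{S^2}$ reads
\begin{align*}
\dot{\phi} = - \frac{k^2 \phi^2}{B^2}, \qquad \dot{B} = -2 + \frac{k^2 \phi}{B}.
\end{align*}
The T-dual solution on $S^2 \times S^1$ has metric $\phi^{-1} \overline\theta \otimes \overline\theta + B g_{S^2}$ and three-form $\overline H = -k\, \overline\theta \wedge \omega_{S^2}$. Up to a constant factor the normalized dual length is $a = \sqrt{(T-t)/\phi}$. In the time $s = -\log(T-t)$,
\begin{align*}
\frac{d}{ds} a^2 = - a^2 + k^2 \left( \frac{T-t}{B} \right)^2.
\end{align*}
So $a$ decays up to a source controlled by the conserved flux $k$.

On the self-similar solution $B = k^2 \phi = T-t$, the fiber has length comparable to $\sqrt{T-t}/\brs{k}$, while the Type I constant is independent of $k$. Thus the constant in Theorem \ref{mainthm} must depend on $\iota_0$. The dual solution is Type I with $|\overline H|^2 = 6/(T-t)$. By the maximum principle, no function which is bounded below satisfies $\square u \leq - |\overline H|^2$ on it. Hence Type I solutions need not admit a torsion-bounding subsolution.
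\end{ex}

\begin{ex}
On the same bundle with $k = 1$, take $B = 1$ and $\phi = (1+t)^{-1}$ for $t \geq 0$. This family satisfies $\partial_t g \geq -2\Rc$ and the derivative bounds in (\ref{normalized}), and it collapses to $S^2$. So Theorem \ref{superthm} fails without the term $g$ in (\ref{normalized}), which comes from the Type I rescaling.
\end{ex}

\begin{ex}
Pluriclosed flow agrees with (\ref{GRF}) after pullback by diffeomorphisms and a constant rescaling of time \cite{ST}. The hypothesis and conclusion of Theorem \ref{mainthm} are invariant under diffeomorphisms. Therefore a solution of pluriclosed flow on any compact complex surface, with $(T-t)\brs{\Rm}$ bounded, satisfies $\inj(g_t) \geq c\sqrt{T-t}$.
\end{ex}

\end{document}
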